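\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title{A short proof of Gieseker's conjecture for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 14G17, 13N10, 14M17}

\begin{abstract}
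We give a short proof of Battiston's theorem that a smooth quasi-homogeneous variety in positive characteristic with trivial tame fundamental group carries no non-trivial regular singular stratified bundle. Such a variety is dominated by a torus. On the torus a regular singular stratified bundle splits into line bundles by simultaneous diagonalization, and this splitting descends. No K\"unneth formula, Gauss--Manin stratification or alteration is needed.
\end{abstract}
\maketitle

By a theorem of Grothendieck and Mal\v{c}ev, a smooth complex variety with trivial \'etale fundamental group has only trivial regular singular flat connections. In positive characteristic one replaces flat connections by stratified bundles, that is, $\Oh_X$-coherent $\D_{X/k}$-modules. For projective varieties the analogous statement was conjectured by Gieseker \cite{Gie75} and proved by Esnault and Mehta \cite{EM10}. For open varieties the expected statement, formulated in \cite{Esn13} and \cite{Kin13}, compares the tame fundamental group $\pi^t$ of \cite{KS10} with the Tannaka dual $\pi^{\rs}$ of the category of regular singular stratified bundles:

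\begin{conj}
A smooth connected variety $X$ over an algebraically closed field of positive characteristic satisfies $\pi^{\rs}(X)=0$ exactly when $\pi^t(X)=0$.
\end{conj}

Kindler \cite{Kin13} treated affine spaces, bundles of rank one and, given a good compactification, bundles with abelian monodromy. Battiston then settled the case of \emph{quasi-homogeneous} varieties, those in which some dense open subset is a homogeneous space \cite[Thm.~2]{Bat16}. The purpose of this article is to give a simpler proof of her result:

\begin{introthm}[see Thm.~\ref{thm:main}]\label{thm:1}
Let $k$ be a field of characteristic $p>0$ with algebraic closure $\bar k$. Let $X$ be a smooth connected quasi-homogeneous $k$-variety and let $x\in X(k)$. Then $\pi^{\rs}(X,x)=0$ if and only if $\pi^t(X_{\bar k})=0$.
\end{introthm}

The proof in \cite{Bat16}, the only earlier one we know of, shows that $\pi^{\rs}(X)$ is commutative. It rests on a K\"unneth formula for $\pi^{\rs}$, obtained from a base change theorem for Gauss--Manin stratifications and from de Jong's alterations. Commutativity is passed from a group to its homogeneous spaces by fppf descent, and the unipotent part of $\pi^{\rs}(X)$ is eliminated by a theorem of dos Santos and a further alteration. We use none of these steps. Instead we deduce Theorem~\ref{thm:1} from a statement in which no group acts on $X$:

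\begin{introthm}[see Thm.~\ref{thm:dom}]\label{thm:2}
Let $X$ be a smooth connected variety over an algebraically closed field of characteristic $p>0$, and suppose that there is a dominant morphism $f:\Gm^n\to X$. If $\pi^t(X)=0$, then $\pi^{\rs}(X)=0$.
\end{introthm}

The link between the two theorems is classical group theory. If $\pi^t(X)=0$, then $X$ does not dominate a non-zero abelian variety. Hence the group acting on the open orbit can be taken to be linear, and a connected linear group is dominated by a torus.

As for Theorem~\ref{thm:2}, let $E$ be regular singular on $X$. The Euler operators of the torus can be diagonalized simultaneously on the sections of $f^*E$, so $f^*E$ is a direct sum of objects of rank one. Because $\pi^t(X)=0$, the projectors of this decomposition descend to $X$, even when $f$ is inseparable. This leaves the case of rank one, which is a computation in the Picard group.

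Each of these steps has antecedents. The splitting on the torus goes back, to our knowledge, to Gieseker \cite{Gie75}, and the diagonalization is the one by which he defines exponents. The descent step uses the Galois argument of \cite[\S1.4]{Kat87} and \cite[\S5]{Bat16}; related results are in \cite{TZ16} and \cite[\S6]{BHS18}. The rank one step is a special case of \cite[Prop.~3.16]{Kin13}. Covers and Albanese varieties of homogeneous spaces are studied through the structure theory of algebraic groups in \cite{BS13} and \cite{Bri11}. Our contribution is the observation that domination by a torus reduces the theorem to these steps, each of which has a short direct proof, given below. We do not reprove the K\"unneth formula or the relative statement of \cite{Bat16}.

Section~\ref{sec:rs} lists the foundational facts on stratified bundles that we quote. Section~\ref{sec:torus} treats the torus and Section~\ref{sec:dominant} the descent of horizontal sections. Theorem~\ref{thm:2} is proved in Section~\ref{sec:dom} and Theorem~\ref{thm:1} in Section~\ref{sec:conj}.

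\subsection*{Notation and general definitions}
The ground field $k$ has characteristic $p>0$, and it is algebraically closed everywhere except in Subsection~\ref{sec:proof}. Varieties are separated and of finite type over $k$, and $F$ denotes the absolute Frobenius. A \emph{partial good compactification} of a smooth variety $X$ is a smooth variety $\overline X$ containing $X$ as the complement of a strict normal crossings divisor $D$. A \emph{cover} is a finite \'etale surjection. Tameness is meant in the sense of \cite{KS10}; in particular Galois covers of degree prime to $p$ are tame.

\section{Regular singular stratified bundles}\label{sec:rs}

Let $X$ be a smooth connected variety and $\D_{X/k}$ its sheaf of differential operators. For a partial good compactification $\overline X$ with boundary $D$, let $\D_{\overline X/k}(\log D)$ be the sheaf of operators on $\overline X$ that preserve every power of the ideal of $D$.

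\begin{definition}\label{def:rs}
A \emph{stratified bundle} on $X$ is an $\Oh_X$-coherent $\D_{X/k}$-module $E$. It is \emph{trivial} if it is a direct sum of copies of $\Oh_X$. It is \emph{regular singular} if, for each partial good compactification $\overline X$, it has a \emph{logarithmic extension}, that is, an extension to a $\D_{\overline X/k}(\log D)$-module which is coherent and torsion free over $\Oh_{\overline X}$.
\end{definition}

We write $E^\nabla=\Hom(\Oh_X,E)$ for the $k$-vector space of horizontal sections of $E$. Here and below, $\Hom$ and $\End$ refer to morphisms of stratified bundles. The following facts are all that we take from the general theory.

\begin{proposition}\label{prop:facts}
Let $E$ be a stratified bundle on a smooth connected variety $X$.
\begin{itemize}
\item[i)] \emph{(\cite[\S2, Props.~4.5 and 7.4]{Kin15a})} Stratified bundles are locally free and form a Tannakian category. The regular singular ones are closed under direct sums, tensor products, duals and subquotients.
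\item[ii)] \emph{(\cite[Lemma~2.5]{Kin15a})} If $U\subset X$ is a dense open, every subobject of $E_{|U}$ is the restriction of a subobject of $E$.
\item[iii)] \emph{(\cite[Thm.~1.1, Prop.~2.13, Cor.~2.19]{Kin15a})} $E$ becomes trivial on a tame cover of $X$ if and only if it is regular singular and becomes trivial on a cover of some dense open of $X$.
\item[iv)] \emph{(\cite[Thm.~1.3]{Kin15b})} If $f:Y\to X$ is a dominant morphism of smooth varieties and $E$ is regular singular, then so is $f^*E$.
\item[v)] \emph{(Katz, see \cite[Thm.~1.3]{Gie75})} Stratified bundles are equivalent to sequences of vector bundles $(E_i)_{i\geq0}$ with isomorphisms $E_i\simeq F^*E_{i+1}$, compatibly with pullback. Horizontal sections correspond to sequences of sections $s_i\in H^0(X,E_i)$ with $s_i=F^*s_{i+1}$.
\end{itemize}
\end{proposition}

The group $\pi^{\rs}(X,x)$ is the Tannaka dual of the category of regular singular stratified bundles, with the fiber at $x$ as fiber functor. It vanishes exactly when all these bundles are trivial. Since quotients of stratified bundles are locally free, objects of rank one are simple and a non-zero horizontal section vanishes nowhere.

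\section{Regular singular stratified bundles on a torus}\label{sec:torus}

\begin{proposition}\label{prop:torus}
Every regular singular stratified bundle $E$ on $T=\Gm^n$ is a direct sum of stratified bundles of rank one.
\end{proposition}
\begin{proof}
Let $t_1,\dotsc,t_n$ be the coordinates of $T$. For $m\in\mathbb N^n$ consider the Euler operator $\theta_m=\prod_i t_i^{m_i}\partial_{t_i}^{(m_i)}$, characterized by
\[\theta_m(t^a)=\binom{a}{m}t^a\quad(a\in\mathbb Z^n),\qquad\text{where }\binom am=\prod_i\binom{a_i}{m_i}\in\mathbb F_p.\]
The $\theta_m$ form an $\Oh_T$-basis of $\D_{T/k}$. Evaluating on monomials shows that they commute and that $\theta_m^p=\theta_m$.

Let $j:T\to\mathbb P^n$ be the inclusion and let $D$ be the union of the coordinate hyperplanes. The coordinate ring of a standard chart of $\mathbb P^n$ is spanned by monomials $t^a$, and so are the powers of the ideal of $D$. Hence each $\theta_m$ is a global section of $\D_{\mathbb P^n/k}(\log D)$, and it preserves a logarithmic extension $\overline E\subset j_*E$.

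For $r\geq0$, the sheaf $\overline E(rD)\subset j_*E$ has the form $t^a\overline E$ on each standard chart. By the Leibniz rule
\[\theta_m(t^ae)=t^a\sum_{l\leq m}\binom{a}{m-l}\theta_l(e),\]
it is also preserved by the $\theta_m$. Therefore $H^0(T,E)$ is the union of the finite dimensional spaces $H^0(\mathbb P^n,\overline E(rD))$, on each of which the $\theta_m$ act. They commute and are annihilated by the separable polynomial $z^p-z$, so each of these spaces has a basis of common eigenvectors.

If $s\neq0$ is a common eigenvector, then $\D_{T/k}\,s=\sum_m\Oh_T\theta_m(s)=\Oh_Ts$ is a subobject of rank one. As $T$ is affine, $E$ is the sum of these simple subobjects, and hence the direct sum of finitely many of them.
\end{proof}

\section{Behaviour of horizontal sections under dominant morphisms}\label{sec:dominant}

\begin{proposition}\label{prop:full}
Let $f:Y\to X$ be a dominant morphism of smooth connected varieties, and assume that $\pi^t(X)=0$. For every regular singular $E$ on $X$, the map $f^*:E^\nabla\to(f^*E)^\nabla$ is bijective. In particular $f^*:\End(E)\to\End(f^*E)$ is an isomorphism of rings.
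\end{proposition}
\begin{proof}
The second assertion is the first one applied to $E^\vee\otimes E$. Pullback between smooth connected varieties is always injective on horizontal sections, because the non-zero ones vanish nowhere. We prove surjectivity in two special cases and then in general.

\emph{Galois covers of an open subset.} Let $h:W\to U$ be a connected Galois cover of a dense open $U\subset X$, and put $V=(h^*E)^\nabla$. The map $\Oh_W\otimes_kV\to h^*E$ is injective on every fiber, so its image is a trivial subobject of $h^*E$. This image is stable under the Galois group. It therefore descends to a subbundle of $E_{|U}$, which is $\D_{U/k}$-stable because this can be tested after pullback along $h$. By Proposition~\ref{prop:facts}~(ii), this subbundle is the restriction of a subobject $E'\subset E$.

Now $E'$ is regular singular and $h^*E'$ is trivial. By Proposition~\ref{prop:facts}~(iii), $E'$ becomes trivial on a tame cover of $X$, so it is already trivial. Hence
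\[V=(h^*E')^\nabla=h^*(E'^\nabla)\subset h^*(E^\nabla).\]

\emph{Powers of Frobenius.} Let $W$ be a smooth connected variety with function field $L$, and let $\phi:W'\to W$ be its normalization in $L^{1/p^e}$. Then $W'$ is smooth, and as a morphism of schemes $\phi$ is identified with $F^e:W\to W$. In the description of Proposition~\ref{prop:facts}~(v), pullback along $\phi$ only shifts a sequence $(M_i)$, since $F^{e*}M_i\simeq M_{i-e}$ for $i\geq e$. A horizontal section $(s_i)$ is the same thing as a compatible sequence defined for all large $i$. Thus $\phi^*:M^\nabla\to(\phi^*M)^\nabla$ is bijective for every stratified bundle $M$ on $W$.

\emph{The general case.} Choose a closed point of the generic fiber of $f$. Its residue field is finite over $k(X)$, so it embeds over $k(X)$ in $L^{1/p^e}$ for some finite Galois extension $L/k(X)$ and some $e\geq0$. Over a small enough dense open $U\subset X$ we obtain morphisms $h:W\to U$ and $\phi:W'\to W$ as above, together with $g:W'\to Y$ such that $fg=h\phi$. If $s\in(f^*E)^\nabla$, the two special cases give $s_0\in E^\nabla$ with
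\[g^*s=\phi^*h^*s_0=g^*f^*s_0.\]
Since $g^*$ is injective on horizontal sections, $s=f^*s_0$.
\end{proof}

\section{Varieties dominated by a torus}\label{sec:dom}

In this section $X$ is a smooth connected variety with $\pi^t(X)=0$. For $A=\Gm$ the next lemma is an observation of Esnault, see \cite[\S3]{Kin13}.

\begin{lemma}\label{lem:nomap}
If $A$ is $\Gm$ or a non-zero abelian variety, there is no dominant morphism $\alpha:X\to A$. In particular $H^0(X,\Oh_X^\times)=k^\times$.
\end{lemma}
\begin{proof}
Suppose that $\alpha$ exists, and fix a prime $\ell\neq p$. Multiplication by $\ell^r$ is a Galois cover of $A$ whose degree is a power of $\ell$, at least $\ell^r$. Its pullback to $X$ is tame, hence split. So $\alpha=[\ell^r]\circ\alpha_r$ for some $\alpha_r:X\to A$, which is again dominant. Then $\alpha_r^*k(A)\subset k(X)$ is a finite extension of $\alpha^*k(A)$ of degree at least $\ell^r$, for every $r$. This is impossible: as $k(X)$ is finitely generated, the algebraic closure of $\alpha^*k(A)$ in it is a finite extension.
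\end{proof}

The following statement holds even without the torus \cite[Prop.~3.16]{Kin13}. In our situation it has an elementary proof.

\begin{lemma}\label{lem:rankone}
If there is a dominant morphism $f:T\to X$ from a torus, then every stratified bundle $(L_i)_{i\geq0}$ of rank one on $X$ is trivial.
\end{lemma}
\begin{proof}
A line bundle of prime order $\ell\neq p$ would define a connected cyclic cover of degree $\ell$. Hence all torsion in $\Pic(X)$ is $p$-power torsion.

Next, a closed point of the generic fiber of $f$ spreads out to a subvariety $Z\subset T$ such that $q=f_{|Z}:Z\to U$ is finite and flat, say of degree $d$, over a dense open $U\subset X$. Let $M\in\Pic(X)$. Since $\Pic(T)=0$, the bundle $q^*M$ is trivial, so $M_{|U}\otimes q_*\Oh_Z\simeq q_*\Oh_Z$. Taking determinants shows that $M^{\otimes d}$ is trivial on $U$. Thus $d\Pic(X)$ lies in the subgroup generated by the divisorial components of $X\setminus U$, and it is finitely generated.

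We have $L_i\simeq L_{i+r}^{\otimes p^r}$ for all $i$ and $r$. So $L_i^{\otimes d}$ is divisible by every power of $p$ in the finitely generated group $d\Pic(X)$. It therefore has finite order prime to $p$, and is trivial. Consequently every $L_i$ is killed by the largest power $p^a$ dividing $d$, and $L_i\simeq L_{i+a}^{\otimes p^a}$ is trivial.

Choose a generator $s_i$ of each $L_i$. By Lemma~\ref{lem:nomap}, $s_i=c_iF^*s_{i+1}$ with $c_i\in k^\times$. Since $k$ is perfect, we can rescale $s_1,s_2,\dotsc$ in turn so that all $c_i$ equal $1$. Then $(s_i)$ is a horizontal generator.
\end{proof}

\begin{theorem}\label{thm:dom}
Let $X$ be a smooth connected variety with $\pi^t(X)=0$, admitting a dominant morphism $f:T\to X$ from a torus. Then every regular singular stratified bundle $E$ on $X$ is trivial.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:facts}~(iv) and Proposition~\ref{prop:torus}, $f^*E$ is a direct sum of objects of rank one. By Proposition~\ref{prop:full}, the projectors onto the summands are the pullbacks of orthogonal idempotents in $\End(E)$ with sum $1$. Their images decompose $E$ into objects of rank one, and these are trivial by Lemma~\ref{lem:rankone}.
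\end{proof}

\section{Gieseker's conjecture for homogeneous spaces}\label{sec:conj}

\subsection{Domination by a torus}

\begin{definition}
A variety $U$ is a \emph{homogeneous space} if, over $\bar k$, some group scheme of finite type acts on it, transitively on $\bar k$-points. A variety $X$ is \emph{quasi-homogeneous} if it contains a homogeneous space as a dense open subset.
\end{definition}

The action need not extend to $X$, and neither the group nor the stabilizers are assumed to be affine, reduced or connected. We use three classical theorems on algebraic groups over an algebraically closed field.
\begin{itemize}
\item[a)] (Barsotti--Chevalley, \cite[Ch.~8]{Mil17}) A smooth connected algebraic group $G$ has a smooth connected affine normal subgroup $N$ such that $G/N$ is an abelian variety.
\item[b)] (Weil, \cite[Thm.~3.1]{Mil86}) A rational map from a smooth variety to an abelian variety is a morphism.
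\item[c)] (\cite[\S8.3, \S14.2]{Spr98}) A Borel subgroup $B$ of a smooth connected affine group has a dense double coset $BwB$, and $B\simeq\Gm^a\times\mathbb A^b$ as a variety.
\end{itemize}

\begin{proposition}\label{prop:homog}
Let $X$ be a smooth connected quasi-homogeneous variety with $\pi^t(X)=0$. Then there is a dominant morphism from a torus to $X$.
\end{proposition}
\begin{proof}
Let $G$ act transitively on a dense open $U\subset X$. The orbits of $G^0_{\mathrm{red}}$ on $U$ are finite in number and are permuted transitively by $G(k)$. One of them is closed, so all are, and there is only one because $U$ is connected. We may thus assume that $G$ is smooth and connected. Fix $u\in U(k)$ with scheme-theoretic stabilizer $H$, so that $U\simeq G/H$ \cite[Ch.~7]{Mil17}.

Take $N$ as in (a), and let $A$ be the quotient of the abelian variety $G/N$ by the image of $H$. The surjection $G\to A$ is $H$-invariant, so it factors through $U$. By (b), the map $U\to A$ extends to a dominant morphism $X\to A$, and Lemma~\ref{lem:nomap} forces $A=0$. This means that $G(k)=N(k)H(k)$, so $N$ acts transitively on $U$.

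Applying (c) to $N$, we get a dominant morphism
\[B\times B\to X,\qquad(b,b')\mapsto bwb'u.\]
Its source is isomorphic to $\Gm^{2a}\times\mathbb A^{2b}$, which contains a torus as a dense open subset.
\end{proof}

\subsection{Proof of the conjecture over an arbitrary field}\label{sec:proof}
Now let $k$ be any field of characteristic $p$. A stratified bundle $E$ on $X$ is called regular singular when $E_{\bar k}$ is. This compatibility with base change also underlies the reduction to $\bar k$ in \cite{Bat16}; we comment on it in Remarks~\ref{rem:perfect} and~\ref{rem:imperfect}.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected quasi-homogeneous $k$-variety and let $x\in X(k)$. Then $\pi^{\rs}(X,x)=0$ if and only if $\pi^t(X_{\bar k})=0$.
\end{theorem}
\begin{proof}
Since $X$ has a rational point, $X_{\bar k}$ is connected.

Assume that $\pi^t(X_{\bar k})=0$ and let $E$ be regular singular. By Proposition~\ref{prop:homog} and Theorem~\ref{thm:dom}, $E_{\bar k}$ is trivial. Horizontal sections are the solutions of a system of $k$-linear equations, so $(E_{\bar k})^\nabla=E^\nabla\otimes_k\bar k$. Hence $\Oh_X\otimes_kE^\nabla\to E$ becomes an isomorphism over $\bar k$. It is therefore an isomorphism, and $E$ is trivial.

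Conversely, assume that $\pi^{\rs}(X,x)=0$ and let $g:Y\to X_{\bar k}$ be a connected tame Galois cover. Covers are insensitive to purely inseparable extensions of the ground field, so $g$ comes from a cover $Y_0\to X_{k'}$ with $k'/k$ finite and separable. The composite $h:Y_0\to X$ is a cover, and $h_{\bar k}$ is a disjoint union of conjugates $g_i:Y_i\to X_{\bar k}$ of $g$ under $\mathrm{Aut}(\bar k/k)$, one of which is $g$ itself.

Each $g_i$ is tame and trivializes $g_{i*}\Oh_{Y_i}$. By Proposition~\ref{prop:facts}~(iii), $h_*\Oh_{Y_0}$ is regular singular, hence trivial. So the direct summand $g_*\Oh_Y$ of its base change is trivial too. The horizontal sections of $g_*\Oh_Y$ are the constant functions on $Y$, so $g$ has degree one.
\end{proof}

\begin{remark}\label{rem:perfect}
For perfect $k$, one gets the same notion of regular singularity by reading Definition~\ref{def:rs} with partial good compactifications defined over $k$.

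Indeed, suppose that $E_{\bar k}$ is regular singular, and let $j:X\to\overline X$ be such a compactification. Let $M\subset j_*E$ be the $\D_{\overline X/k}(\log D)$-module generated by some coherent extension of $E$. Then $M_{\bar k}$ is contained in a twist, by a multiple of $D$, of a logarithmic extension of $E_{\bar k}$. So $M$ is coherent, and it is a logarithmic extension of $E$.

In the other direction, regular singularity of $E_{\bar k}$ can be tested at the generic points of boundary divisors \cite[Prop.~4.3]{Kin15a}. Such a point gives a divisorial valuation $v$ of $\bar k(X)$ with no center on $X_{\bar k}$. Its restriction to $k(X)$ is divisorial and has no center on $X$. By blowing up a compactification of $X$ in the boundary and normalizing, we realize this restriction as a boundary divisor \cite[Thm.~8.3.26]{Liu02}. As $k$ is perfect, deleting a closed subset of the boundary of codimension at least two in the compactification leaves a partial good compactification over $k$. A logarithmic extension of $E$ to it yields, after base change, the required extension at $v$.
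\end{remark}

\begin{remark}\label{rem:imperfect}
For imperfect $k$, Theorem~\ref{thm:main} would be false if one tested only compactifications that are smooth over $k$. Let $p>2$ and $c\in k\setminus k^p$, and let $X\subset\mathbb G_a^2$ be the subgroup $z^p=y+cy^p$. Then $X_{\bar k}\simeq\mathbb A^1$, so $\pi^t(X_{\bar k})=0$. The closure of $X$ in $\mathbb P^2$ is regular, but it is not smooth at its unique point at infinity. So $X$ is its own only partial good compactification over $k$, and every stratified bundle would count as regular singular. This includes the non-trivial one given by the Artin--Schreier cover $w^p-w=y$.
\end{remark}

\end{document}
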